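\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Spin}{\mathrm{Spin}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Ad}{Ad}

\title[Dirac operators and quasitoric manifolds]{Short proofs for Dirac operators and symmetries of quasitoric manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof, under weaker hypotheses, of Wiemeler's vanishing theorem for twisted Dirac operators on \(\Spin^c\)-manifolds with non-abelian symmetry.
Its main application, a sharp bound for the degree of symmetry of quasitoric manifolds over colorable polytopes, is proved without any index theory.
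\end{abstract}

\maketitle

\section{Introduction}

Quasitoric manifolds, due to Davis and Januszkiewicz \cite{DJ}, are closed \(2n\)-manifolds with a locally standard action of an \(n\)-torus whose quotient is a simple polytope.
One may ask which other groups act on them.
The degree of symmetry \(N(M)\) of a manifold \(M\) is the largest dimension of a compact Lie group acting smoothly and effectively on \(M\).
Allowing only semi-simple groups, one obtains \(N^{ss}(M)\).

Wiemeler \cite{W} approached these invariants through a vanishing theorem for the indices \(\varphi^c(M;V,W)\) of certain twisted Dirac operators, whose definition we recall in Section~\ref{sec:dirac}.
His theorem \cite[Theorem 2.4]{W} extends a result of Dessai \cite{D1} on \(\mathrm{Pin}(2)\)-actions.
Our first aim is a short proof of it, in the following form.

\begin{theorem}\label{thm:vanishing}
Let \(G\) be a compact Lie group whose identity component is a torus which is not central in \(G\).
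Let \(G\) act almost effectively on a closed connected \(\Spin^c\)-manifold \(M\) of dimension \(2n\), with a fixed point and trivially on \(H^*(M;\R)\).
Let \(V\) and \(W\) be sums of complex line bundles such that \(W\) is \(\Spin\) and, modulo torsion,
\[
c_1(V)=c_1^c(M),\qquad p_1(V+W-TM)=0.
\]
Then \(\varphi^c(M;V,W)=0\).
\end{theorem}

In \cite{W} the action is assumed to be trivial on integral cohomology, and it is further required that \(b_1(M)=0\) or that the action extends to a simply connected compact group.
We need neither condition.

The proof in \cite{W} lifts the action of \(G\) to line bundles, reduces in two stages to a circle action, and then quotes a theorem of Dessai \cite[Theorem 3.2]{D2}.
That theorem is proved with Jacobi functions, by Liu's approach \cite{L1,L2} to the rigidity theorems of Witten, Taubes and Bott--Taubes \cite{BT}; see also \cite{DJu}.
We quote no rigidity or vanishing theorem.
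Our reduction takes one step and lifts only a circle action.
We then write the fixed point sum in terms of the Weierstrass \(\sigma\)-function.
A single product expansion, read in every basis of the period lattice, gives both the periodicity of this sum and the absence of poles, and Liouville's theorem ends the proof.
The idea of moving a possible pole to the real axis is Liu's, and the use of \(\sigma\) for the Witten genus is standard \cite{HBJ}.
What we gain by combining them is that Jacobi forms, the transformation laws of theta functions and congruence subgroups all drop out.

The main application of the vanishing theorem in \cite{W} is the following bound \cite[Theorem 1.1]{W}.

\begin{theorem}\label{thm:3n}
Let \(M\) be a quasitoric manifold of dimension \(2n\) over a polytope whose facets can be colored with \(n\) colors.
Then \(N(M)\leq 3n\), and \(N(M)=3n\) precisely when \(M\) is diffeomorphic to \((S^2)^n\).
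\end{theorem}

Our second aim is to show that this needs no Dirac operators or elliptic functions at all.
It follows from the localization formula and the fact that a definite quadratic form in two or more variables is not a product of linear forms.
Quadratic relations in cohomology were used earlier to restrict group actions by Hauschild \cite{H}, and for quasitoric manifolds in \cite{W2}.
The relations used there are definite, whereas ours are products.
Our argument shows in addition that every simple group acting non-trivially on \(M\) has rank one.
It also gives infinitely many quasitoric manifolds with \(N^{ss}(M)=0\) in each dimension \(2n\geq4\) (Corollary~\ref{cor:none}), which \cite[Theorem 1.2]{W} provides for even \(n\).

Theorem~\ref{thm:vanishing} is proved in Section~\ref{sec:dirac} and Theorem~\ref{thm:3n} in Section~\ref{sec:qt}.
The two proofs have only Lemma~\ref{lem:ext} in common.
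In Section~\ref{sec:cpn}, which can be read on its own, we add a short proof that \(\C P^n\) is the most symmetric quasitoric manifold \cite[Theorem 8.1]{W}.
Throughout, manifolds are closed and connected, actions are smooth, and cohomology has real coefficients unless others are shown.

\section{Twisted Dirac operators and non-abelian group actions}
\label{sec:dirac}

In this section we prove Theorem~\ref{thm:vanishing}.
We first recall the index in question.
Let \(L\) be the line bundle associated to the \(\Spin^c\)-structure, so that \(c_1^c(M)=c_1(L)\).
For a vector bundle \(E\) put \(\tilde E=E\otimes_\R\C-\rank_\R E\), and set
\[
R=\bigotimes_{k\geq1}S_{q^k}(\widetilde{TM})\otimes\Lambda_{-1}(V^*)\otimes\bigotimes_{k\geq1}\Lambda_{-q^k}(\tilde V),
\qquad
R_0=\Delta(W)\otimes\bigotimes_{k\geq1}\Lambda_{q^k}(\tilde W).
\]
Then \(\varphi^c(M;V,W)\in\Z[[q]]\) is the index of the \(\Spin^c\)-Dirac operator twisted with \(R\otimes R_0\).
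Since \(W\) is complex and \(\Spin\), the line bundle \(\det W\) has a square root \(L'\), and for the full spinor bundle we may take \(\Delta(W)=\Lambda_1(W)\otimes L'^{-1}\).

We need three lemmas.
The first is a version with real coefficients of \cite[Lemmas 2.6--2.8]{W}.

\begin{lemma}\label{lem:ext}
Let \(K\) be a compact Lie group which fixes no non-zero vector in its Lie algebra \(\mathfrak k\), and let \(K\) act on \(M\), trivially on \(H^*(M)\).
\begin{enumerate}
\item Every \(u\in H^2(M)\) has a unique extension \(\tilde u\in H^2_K(M)\). It depends linearly on \(u\) and restricts to zero at every \(K\)-fixed point.
\item Every class in the kernel of \(H^4_K(M)\to H^4(M)\) comes from \(H^4(BK)\), the space of invariant quadratic forms on \(\mathfrak k\).
\end{enumerate}
\end{lemma}
\begin{proof}
The ring \(H^*(BK)\) consists of the invariant polynomials on \(\mathfrak k\), with linear forms in degree two.
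Hence \(H^a(BK)=0\) for \(a=1,2,3\), and these three columns of the Serre spectral sequence \(H^a(BK)\otimes H^b(M)\Rightarrow H_K^{a+b}(M)\) vanish.
Both claims follow.
\end{proof}

Given a circle in \(K\), we write \(\hat u\in H^2_{S^1}(M)\) for the restriction of \(\tilde u\), and \(z\) for the generator of \(H^2(BS^1;\Z)\).

\begin{lemma}\label{lem:circle}
Under the hypotheses of Theorem~\ref{thm:vanishing} there is an \(S^1\)-action on \(M\) which lifts to the \(\Spin^c\)-structure and to \(V\), \(W\), \(L'\) in such a way that
\begin{gather}
c_1^{S^1}(L)=c_1^{S^1}(V),\qquad 2c_1^{S^1}(L')=c_1^{S^1}(W),\label{eq:c1}\\
p_1^{S^1}(V+W-TM)=-\ell z^2\label{eq:p1}
\end{gather}
in \(H^*_{S^1}(M)\), for some integer \(\ell>0\).
\end{lemma}
\begin{proof}
Let \(T\) be the identity component of \(G\), with Lie algebra \(\mathfrak t\), and let \(y\in M^G\).
Elements of finite order are dense in every compact abelian Lie group, hence in \(G\).
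So some \(g\in G\) of finite order does not centralize \(T\).
The image \(T'\) of the endomorphism \(t\mapsto tgt^{-1}g^{-1}\) of \(T\) is a non-trivial torus normalized by \(g\).
Its Lie algebra \((1-\Ad g)\mathfrak t\) contains no non-zero vector fixed by \(g\), because \(g\) has finite order.
Thus Lemma~\ref{lem:ext} applies to \(K=T'\langle g\rangle\).
Choose any circle \(S^1\subset T'\).

Consider the Gysin sequence
\[
H^0_{S^1}(M)\xrightarrow{\ z\ }H^2_{S^1}(M)\longrightarrow H^2(M)\longrightarrow H^1_{S^1}(M).
\]
It shows that \(\hat u\) is the only extension of \(u\) which vanishes at \(y\).
It also shows that its last map is zero.
The same is then true over \(\Z\), since \(H^1_{S^1}(M;\Z)\) injects into \(H^1_{S^1}(M)\).
By Hattori and Yoshida \cite{HY}, a circle action lifts to a complex line bundle whenever the first Chern class extends to \(H^2_{S^1}(M;\Z)\).
So our action lifts to every complex line bundle.
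After twisting with a character, it is trivial on the fiber over \(y\).
A line bundle with first Chern class \(u\) then has equivariant first Chern class \(\hat u\).
Lift the action in this way to \(L\), \(L'\) and the summands of \(V\) and \(W\).
Then \eqref{eq:c1} holds, since \(u\mapsto\hat u\) is linear.

Let \(v_i\) and \(w_j\) be the first Chern classes of the summands of \(V\) and \(W\).
The class \(\sum\tilde v_i^2+\sum\tilde w_j^2-p_1^K(TM)\) maps to zero in \(H^4(M)\), so it comes from \(H^4(BK)\).
Its restriction \(p_1^{S^1}(V+W-TM)\) therefore equals \(-\ell z^2\) for some real \(\ell\).
Evaluating at \(y\), we see that \(\ell\) is the sum of the squares of the weights of \(T_yM\).
This is a positive integer, because the circle acts non-trivially on \(M\).

Finally, the \(\Spin^c\)-structure is a double cover of the fiber product of the oriented frame bundle and the circle bundle of \(L\).
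So the action lifts to it after composition with the squaring map of \(S^1\).
This only replaces \(\ell\) by \(4\ell\).
\end{proof}

We fix this action from now on.
On a component \(Y\) of \(M^{S^1}\) of dimension \(2d\), denote the equivariant roots of \(TM\), \(V\) and \(W\) by \(\pm(x_k+m_kz)\), \(v_i+a_iz\) and \(w_j+b_jz\).
Here \(1\leq k\leq n\), and \(m_k=0\) exactly for \(k\leq d\).
We orient \(Y\) compatibly with \(M\) and the normal roots.
For an odd entire function \(s\) with \(s'(0)=1\) and an even entire function \(c\) put
\[
\Phi[s,c](z)=\sum_Y\int_Y\ \prod_{k\leq d}\frac{x_k}{s(x_k)}\cdot
\frac{\prod_i s(v_i+a_iz)\,\prod_j c(w_j+b_jz)}{\prod_{k>d}s(x_k+m_kz)} .
\]
We now read \(z\) as a complex variable and expand in the nilpotent classes \(x_k,v_i,w_j\).
Then \(\Phi[s,c]\) is meromorphic on \(\C\), and has poles only where \(s(m_kz)=0\) for some \(m_k\neq0\).
For \(\kappa\in\C\) and \(\gamma\in\C^*\) we have
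\begin{equation}\label{eq:scale}
\Phi\bigl[\gamma^{-1}e^{\kappa x^2}s(\gamma x),\,e^{\kappa x^2}c(\gamma x)\bigr](z)
=\gamma^{\,n-\rank V}e^{-\kappa\ell z^2}\,\Phi[s,c](\gamma z).
\end{equation}
Indeed, on each \(Y\) the exponentials multiply to \(e^{-\kappa\ell z^2}\) by \eqref{eq:p1}.
The denominators with \(k>d\) contribute \(\gamma^{n-d}\), the factors for \(V\) contribute \(\gamma^{-\rank V}\), and rescaling the classes by \(\gamma\) multiplies \(\int_Y\) by \(\gamma^d\).

For \(|p|<1\) and \(q=p^2\) consider the entire functions
\begin{align*}
\theta(x)&=2\sinh\tfrac x2\prod_{k\geq1}\frac{(1-q^ke^x)(1-q^ke^{-x})}{(1-q^k)^2},\\
\theta_0(x)&=\cosh\tfrac x2\prod_{k\geq1}\frac{(1+q^ke^x)(1+q^ke^{-x})}{(1+q^k)^2},\\
\theta_\pm(x)&=\prod_{k\geq1}\frac{(1\pm p^{2k-1}e^x)(1\pm p^{2k-1}e^{-x})}{(1\pm p^{2k-1})^2}.
\end{align*}

\begin{lemma}\label{lem:axis}
Let \(|p|<1\) and \(\vartheta\in\{\theta_0,\theta_+,\theta_-\}\).
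Then \(\Phi[\theta,\vartheta]\) has period \(4\pi i\) and no pole on \(i\R\).
Moreover, the series \(\varphi^c(M;V,W)\) converges at \(q=p^2\) to \(2^{\rank W}\Phi[\theta,\theta_0](0)\).
\end{lemma}
\begin{proof}
The weights are integers and \(\theta,\vartheta\) have period \(4\pi i\), which gives the periodicity.

By the Lefschetz formula \cite{AS}, the equivariant index of the \(\Spin^c\)-Dirac operator twisted with \(E\in K_{S^1}(M)\) has the character
\[
\sum_Y\int_Y e^{c_1^{S^1}(L)/2}\ch_{S^1}(E)\prod_{k\leq d}\frac{x_k}{2\sinh(x_k/2)}\prod_{k>d}\frac1{2\sinh((x_k+m_kz)/2)}
\]
at \(e^z\).
In particular, this sum is a Laurent polynomial in \(e^z\).
By \eqref{eq:c1}, taking \(E=R\otimes R_0\) gives the expansion of \(2^{\rank W}\Phi[\theta,\theta_0]\) in powers of \(p\).
Taking \(E=R\otimes\bigotimes_{k\geq1}\Lambda_{\pm p^{2k-1}}(\tilde W)\) gives that of \(\Phi[\theta,\theta_\pm]\).
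So in each case the Taylor coefficients with respect to \(p\) are entire functions of \(z\), and their values at \(z=0\) are given by the ordinary indices.

Fix \(\rho\) with \(|p|<\rho<1\).
There is an \(\varepsilon>0\) such that the infinite products in the \(\theta(m_kz)\) have no zeros on the region \(|\operatorname{Re}z|<\varepsilon\), \(|p|<\rho\).
On this region \(\Phi[\theta,\vartheta]\) is holomorphic in \((z,p)\), away from the discrete set of \(z\) with \(e^{m_kz}=1\) for some \(m_k\neq0\).
Hence, for our fixed \(p\), the Taylor series converges uniformly on a small circle around any \(z_0\in i\R\).
Its terms are entire, so by the maximum principle it converges uniformly on the enclosed disc.
Thus \(z_0\) is not a pole, and the value at \(z_0\) may be computed term by term.
\end{proof}

We also need the product expansion of the Weierstrass function \(\sigma\) of a lattice \(\Gamma\subset\C\).
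This is an odd entire function with zero set \(\Gamma\), and it depends only on \(\Gamma\).
For \(h\in\frac12\Gamma\setminus\Gamma\) put
\[
\sigma_h(x)=e^{-x\sigma'(h)/\sigma(h)}\,\sigma(x+h)/\sigma(h).
\]
Let \((\omega,\omega')\) be any basis of \(\Gamma\) with \(\operatorname{Im}(\omega'/\omega)>0\), and set \(\gamma=2\pi i/\omega\) and \(p=e^{\pi i\omega'/\omega}\).
Then there is a constant \(\kappa\) such that
\begin{equation}\label{eq:sigma}
\sigma(x)=\gamma^{-1}e^{\kappa x^2}\theta(\gamma x),\qquad
\sigma_h(x)=e^{\kappa x^2}\vartheta(\gamma x),
\end{equation}
where \(\vartheta\) is \(\theta_0\), \(\theta_-\) or \(\theta_+\) according as \(h\) is \(\omega/2\), \(\omega'/2\) or \((\omega+\omega')/2\) modulo \(\Gamma\).
The first formula is classical \cite[\S21.43]{WW}.
Substituting \(x+h\) in it gives the second up to a factor \(e^{a+bx}\).
This factor is \(1\), as both sides have value \(1\) and derivative \(0\) at \(x=0\).

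\begin{proof}[Proof of Theorem~\ref{thm:vanishing}]
Fix \(\Gamma\) and \(h\), and put \(f=\Phi[\sigma,\sigma_h]\).
Every primitive vector \(\omega\in\Gamma\) is the first member of a basis as above.
For this basis \eqref{eq:scale} and \eqref{eq:sigma} give
\begin{equation}\label{eq:key}
f(z)\,\sigma(z)^\ell=\gamma^{\,n-\rank V-\ell}\;\Phi[\theta,\vartheta](\gamma z)\;\theta(\gamma z)^\ell .
\end{equation}
By Lemma~\ref{lem:axis}, the right hand side has period \(2\omega\), has no pole on the line \(\R\omega\), and vanishes at \(z=0\) because \(\ell>0\).

The left hand side does not depend on \(\omega\).
Its poles can only lie in \(\Q\Gamma\), and this set is covered by the lines \(\R\omega\).
So \(f\sigma^\ell\) is entire and doubly periodic, and it has a zero.
By Liouville's theorem it vanishes identically.

Given \(p\) with \(0<|p|<1\), apply this to the lattice with basis \(\omega=2\pi i\), \(\omega'=2\log p\), and to \(h=\pi i\).
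Then \eqref{eq:key} shows that \(\Phi[\theta,\theta_0]=0\).
By Lemma~\ref{lem:axis}, the power series \(\varphi^c(M;V,W)\) vanishes for all \(0<|q|<1\), so it is zero.
\end{proof}

\section{Quasitoric manifolds over colorable polytopes}
\label{sec:qt}

We turn to Theorem~\ref{thm:3n}, beginning with the facts we need from \cite{DJ} (see also \cite[\S7.3]{BP}).
Let \(M\) be a quasitoric manifold over a simple \(n\)-polytope \(P\) with facets \(F_1,\dots,F_m\).
Then \(M\) is simply connected, and \(\chi(M)\) is the number of vertices of \(P\).
The ring \(H^*(M)\) is generated by classes \(u_1,\dots,u_m\) of degree two with the following properties.
\begin{enumerate}
\item[(a)] If \(F_i\cap F_j=\emptyset\), then \(u_iu_j=0\).
\item[(b)] If \(F_1,\dots,F_n\) meet in a vertex, then \(\int_Mu_1\cdots u_n=\pm1\), and \(u_{n+1},\dots,u_m\) is a basis of \(H^2(M)\). The same holds at every other vertex.
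\end{enumerate}

We assume that the facets are colored with \(n\) colors, which means that distinct facets of the same color are disjoint.
Then every color occurs at every vertex.
In the next two lemmas \(K\) is a compact connected simple Lie group acting non-trivially on \(M\).
Lemma~\ref{lem:ext} applies to it.

\begin{lemma}\label{lem:pair}
There are distinct facets \(F_i,F_j\) of the same color with \(\tilde u_i\tilde u_j\neq0\).
\end{lemma}
\begin{proof}
Suppose not.
Number the facets so that \(F_1,\dots,F_n\) meet in a vertex, choose a circle in \(K\) which acts non-trivially, and put \(\alpha=\hat u_1\cdots\hat u_n\).
Each \(F_j\) with \(j>n\) has the color of one of \(F_1,\dots,F_n\), so \(\alpha\hat u_j=0\).
By (b) and linearity, \(\alpha\hat u=0\) for all \(u\in H^2(M)\).

Let \(Y\) be a component of \(M^{S^1}\), and write \(\hat u_i|_Y=u_i|_Y+a_iz\) in \(H^*(Y)[z]\).
If some \(a_i\) is non-zero, then \(\hat u_i|_Y\) is not a zero divisor, so \(\alpha|_Y=0\).
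Otherwise \(\alpha|_Y=(u_1\cdots u_n)|_Y\), which is zero because \(\dim Y<2n\).
The localization formula \cite{AB,BV} now gives
\[
\int_Mu_1\cdots u_n=\sum_Y\int_Y\frac{\alpha|_Y}{e_{S^1}(\nu_Y)}=0,
\]
where \(\nu_Y\) is the normal bundle of \(Y\).
This contradicts (b).
\end{proof}

\begin{lemma}\label{lem:rank}
The group \(K\) has rank one and has no fixed point in \(M\).
\end{lemma}
\begin{proof}
Take \(i,j\) as in Lemma~\ref{lem:pair}.
By (a) and Lemma~\ref{lem:ext}, the class \(\tilde u_i\tilde u_j\) comes from a non-zero invariant quadratic form \(Q\) on \(\mathfrak k\).
As \(\mathfrak k\) is simple, \(Q\) is a multiple of the Killing form, so it is definite.

A maximal torus \(T\subset K\) has a fixed point, since \(\chi(M)\neq0\).
Restricting to this point expresses \(Q|_{\mathfrak t}\) as a product of two linear forms.
Definiteness forces \(\dim\mathfrak t=1\).
At a fixed point of \(K\) the class \(\tilde u_i\) would restrict to zero, which would give \(Q=0\).
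\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:3n}]
Let \(G\) be a compact connected Lie group acting effectively on \(M\).
Lemma~\ref{lem:rank}, applied to its simple factors, shows that its Lie algebra is \(\mathfrak{su}(2)^k\oplus\R^l\).
A maximal torus \(T\) fixes a point \(y\) and acts faithfully on \(T_yM\).
Hence \(k+l\leq n\), and \(\dim G=3k+l\leq 3n\).

If equality holds, then \(k=n\) and \(l=0\).
The Lie algebra of \(G_y\) contains \(\mathfrak t\), so it is spanned by \(\mathfrak t\) and some of the factors \(\mathfrak{su}(2)\).
By Lemma~\ref{lem:rank}, no such factor occurs.
So the orbit of \(y\) has dimension \(2n\), and is therefore all of \(M\).
Then \(G/T=(S^2)^n\) covers the simply connected manifold \(M=G/G_y\), and \(M\) is diffeomorphic to \((S^2)^n\).
Conversely, \(SO(3)^n\) acts effectively on \((S^2)^n\).
\end{proof}

\begin{remark}
The proof of Theorem~\ref{thm:3n} uses only that \(P\) has a vertex \(v\) such that every facet not containing \(v\) is disjoint from some facet containing \(v\).
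This also holds for all flag polytopes.
For the cube, Lemma~\ref{lem:rank} excludes the group \(\Spin(5)\), which is left open in \cite[Corollary 5.5]{W}.
\end{remark}

\begin{cor}\label{cor:none}
If every color is used at least three times, then \(N^{ss}(M)=0\).
For each \(n\geq2\) there are infinitely many such quasitoric manifolds of dimension \(2n\).
\end{cor}
\begin{proof}
Suppose that a simple group \(K\) acts non-trivially.
Take \(F_i,F_j\) as in Lemma~\ref{lem:pair} and a third facet \(F_k\) of their color.
For a circle in \(K\), the proof of Lemma~\ref{lem:rank} gives \(\hat u_i\hat u_j=bz^2\) with \(b\neq0\).
By Lemma~\ref{lem:ext} we also have \(\hat u_i\hat u_k=b'z^2\) for some \(b'\).
Hence \(z^2(b\hat u_k-b'\hat u_j)=0\).
Since \(M\) has no cohomology in odd degrees, \(H^*_{S^1}(M)\) is free over \(\R[z]\), and so \(bu_k=b'u_j\).
This contradicts (b) at a vertex of \(F_i\).

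For examples, take any \(n\)-polytope, and let \(P\) be dual to the barycentric subdivision of its boundary.
The facets of \(P\) correspond to the proper faces of the given polytope.
Coloring them by dimension uses each of \(n\) colors at least \(n+1\) times.
Assigning the \(i\)th coordinate circle of the \(n\)-torus to the facets of the \(i\)th color defines a quasitoric manifold over \(P\) \cite{DJ}.
The Euler characteristics of these manifolds are unbounded.
\end{proof}

\section{The most symmetric quasitoric manifold}
\label{sec:cpn}

In \cite{W} the next theorem is proved separately in three ranges of dimensions.
We treat all dimensions at once, by reducing to the dimension count behind Tanno's bound for automorphism groups of almost Hermitian manifolds \cite{T}.

\begin{theorem}
Every quasitoric manifold \(M\) of dimension \(2n\) satisfies \(N(M)\leq n^2+2n\).
If equality holds, then \(M\) is diffeomorphic to \(\C P^n\).
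\end{theorem}
\begin{proof}
As \(H^*(M)\) is generated in degree two, polarization gives a class \(u\in H^2(M)\) with \(u^n\neq0\).
Let a compact connected group \(G\) act effectively on \(M\).
By averaging, represent \(u\) by an invariant form \(\eta\), and choose \(x\in M\) with \(\eta_x^n\neq0\).
The compact group \(G_x\) acts faithfully on \(T_xM\) and preserves the symplectic form \(\eta_x\).
So it embeds in \(U(n)\), and \(\dim G\leq 2n+n^2\).

In the case of equality, \(G\) is transitive and \(G_x=U(n)\).
Then \(M\) has an invariant almost Hermitian structure \(J\).
The tensor \(\nabla J\) has order three and is fixed by \(-1\in U(n)\), so it vanishes and \(M\) is K\"ahler.
Since \(G\) is transitive on unit tangent vectors, the holomorphic sectional curvature is constant.
The only compact simply connected K\"ahler manifold with this property is \(\C P^n\) \cite[Chapter IX, \S7]{KN}.
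\end{proof}

\begin{thebibliography}{99}

\bibitem{AB}
M.~F. Atiyah and R.~Bott, \emph{The moment map and equivariant cohomology}, Topology \textbf{23} (1984), 1--28.

\bibitem{AS}
M.~F. Atiyah and I.~M. Singer, \emph{The index of elliptic operators. III}, Ann. of Math. (2) \textbf{87} (1968), 546--604.

\bibitem{BV}
N.~Berline and M.~Vergne, \emph{Classes caract\'eristiques \'equivariantes. Formule de localisation en cohomologie \'equivariante}, C. R. Acad. Sci. Paris \textbf{295} (1982), 539--541.

\bibitem{BT}
R.~Bott and C.~Taubes, \emph{On the rigidity theorems of Witten}, J. Amer. Math. Soc. \textbf{2} (1989), 137--186.

\bibitem{BP}
V.~M. Buchstaber and T.~E. Panov, \emph{Toric topology}, Math. Surveys Monogr. 204, Amer. Math. Soc., 2015.

\bibitem{DJ}
M.~Davis and T.~Januszkiewicz, \emph{Convex polytopes, Coxeter orbifolds and torus actions}, Duke Math. J. \textbf{62} (1991), 417--451.

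\bibitem{D1}
A.~Dessai, \emph{\(\Spin^c\)-manifolds with \(\mathrm{Pin}(2)\)-action}, Math. Ann. \textbf{315} (1999), 511--528.

\bibitem{D2}
A.~Dessai, \emph{Rigidity theorems for \(\Spin^c\)-manifolds}, Topology \textbf{39} (2000), 239--258.

\bibitem{DJu}
A.~Dessai and R.~Jung, \emph{On the rigidity theorem for elliptic genera}, Trans. Amer. Math. Soc. \textbf{350} (1998), 4195--4220.

\bibitem{HY}
A.~Hattori and T.~Yoshida, \emph{Lifting compact group actions in fiber bundles}, Japan. J. Math. (N.S.) \textbf{2} (1976), 13--25.

\bibitem{H}
V.~Hauschild, \emph{The Euler characteristic as an obstruction to compact Lie group actions}, Trans. Amer. Math. Soc. \textbf{298} (1986), 549--578.

\bibitem{HBJ}
F.~Hirzebruch, T.~Berger and R.~Jung, \emph{Manifolds and modular forms}, Aspects of Mathematics E20, Vieweg, 1992.

\bibitem{KN}
S.~Kobayashi and K.~Nomizu, \emph{Foundations of differential geometry. II}, Interscience, 1969.

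\bibitem{L1}
K.~Liu, \emph{On modular invariance and rigidity theorems}, J. Differential Geom. \textbf{41} (1995), 343--396.

\bibitem{L2}
K.~Liu, \emph{On elliptic genera and theta-functions}, Topology \textbf{35} (1996), 617--640.

\bibitem{T}
S.~Tanno, \emph{The automorphism groups of almost Hermitian manifolds}, Trans. Amer. Math. Soc. \textbf{137} (1969), 269--275.

\bibitem{WW}
E.~T. Whittaker and G.~N. Watson, \emph{A course of modern analysis}, 4th ed., Cambridge Univ. Press, 1927.

\bibitem{W}
M.~Wiemeler, \emph{Dirac-operators and symmetries of quasitoric manifolds}, arXiv:1108.1056.

\bibitem{W2}
M.~Wiemeler, \emph{Quasitoric manifolds homeomorphic to homogeneous spaces}, arXiv:1101.0999.

\end{thebibliography}
\end{document}
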